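\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,fullpage,parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\title{Strong Amplifiers of Natural Selection from One Supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process on a graph, a single mutant of fitness $r$ competes against $n-1$ residents of fitness~$1$. A family of graphs is a \emph{strong amplifier} if the probability that the mutant takes over tends to~$1$ for every $r>1$, and to~$0$ for every $r<1$. Pavlogiannis, Tkadlec, Chatterjee and Nowak proved that connected undirected graphs with self-loops and diameter at most $n^{1-\eps}$ can always be weighted so that they amplify strongly, under uniform and temperature initialization at once.

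We give a short, self-contained proof of this theorem. We define weights by a closed formula, and bound the extinction probability by one explicit supermartingale, which is checked in three cases. The same argument covers every diameter $o(n/\log n)$, keeps all weights positive, and lowers the bound on the extinction probability from $O(n^{-\eps/3})$ to $O(n^{-\eps}\log^2 n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\em The Moran process on graphs.}
The Moran process~\cite{Moran} follows the descendants of one mutant in a population of fixed size $n$, until they either disappear or replace everyone else. The latter outcome is called \emph{fixation}. In a large well-mixed population, a mutant of fitness $r>1$ fixates with probability about $1-1/r$. Lieberman, Hauert and Nowak~\cite{LHN} placed the individuals on the vertices of a weighted graph, with offspring moving along the edges, and observed that the graph can change this probability drastically.

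\noindent{\em Initialization and amplifiers.}
On a graph it matters where the mutant starts. \emph{Uniform initialization} gives all vertices the same chance, while \emph{temperature initialization} favors a vertex in proportion to how often it receives offspring. A \emph{strong amplifier} is a family of graphs on which, as $n\to\infty$, selection makes no mistakes: fitter mutants fixate and less fit mutants die out.

\noindent{\em Existing results.}
For uniform initialization, particular strong amplifiers are known among directed graphs~\cite{LHN,Galanis} and among undirected graphs~\cite{Giakkoupis,Incubators}. For temperature initialization, Adlam, Chatterjee and Nowak~\cite{Adlam} reached fixation probability $1-1/r^2$ with weighted, looped stars. Pavlogiannis, Tkadlec, Chatterjee and Nowak~\cite{PTCN,PTCNjournal} then showed that strong temperature amplifiers need both weights and self-loops. Their main theorem~\cite[Theorem~5]{PTCN} is that these two features suffice on any connected undirected graph of diameter at most $n^{1-\eps}$.

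Their proof is the only one known to us. It partitions a spanning tree into a \emph{hub} and small branches, and follows the mutants through four stages. Its thirteen lemmas involve waiting-time estimates, a modified Moran process, and a coupling with an auxiliary Markov chain for each branch.

\noindent{\em Our contributions.}
We prove the same theorem, in a slightly stronger form, with none of these tools. Two ideas make this possible.
\begin{enumerate}
\item Any connected set of the right size serves as the hub, and the weights are given in product form. The rate at which a vertex is overwritten along an edge then has a one-line description.
\item The whole trajectory is controlled by the sum of two potentials. One records how close the mutants are to the hub and how much of it they hold. The other is linear, and its drift pays for every error of the first.
\end{enumerate}
We take from~\cite{PTCN} the design of a small, fast hub, surrounded by vertices with heavy self-loops whose offspring flow towards it. We use none of the lemmas of that paper, and the proof relies on no external result.

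\subsection{Other Related Work}
Both of our potentials have well-known ancestors. The sum of inverse degrees is conserved in the neutral process~\cite{Antal}, and D\'iaz et al.~\cite{Diaz} used its drift to bound absorption times; our Lemma~\ref{lem:linear} is their computation, for our weights. On regular graphs, $r^{-(\text{number of mutants})}$ is a martingale. This is a form of the isothermal theorem of~\cite{LHN}, and Monk, Green and Paulin~\cite{Monk} developed the martingale viewpoint. For irregular graphs, an exponential bound is due to Giakkoupis~\cite[Lemma~6]{Giakkoupis}, with a supermartingale proof and extensions by Goldberg, Lapinskas and Richerby~\cite{GLR}. What we add is the distance factor in the exponential potential, and the way the two potentials are combined. Later work has produced particular strong amplifiers that also fixate quickly~\cite{Fast}, and graphs that amplify under two different update rules~\cite{Svoboda}.

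\section{Organization}
Section~\ref{sec:model} describes the model and states what we prove. Section~\ref{sec:prelim} fixes notation and records one standard fact. Section~\ref{sec:positive} contains the construction and its analysis.

\section{Model and Summary of Results}\label{sec:model}

\subsection{Model}

\noindent{\em Weighted graphs.}
Throughout, $G=(V,E)$ is a connected undirected graph on $n\geq 2$ vertices with a self-loop at every vertex; these are also the standing assumptions for the positive result of~\cite{PTCN}. We write $D\geq 1$ for its diameter. A \emph{weight function} assigns a number $\w(u,v)=\w(v,u)$ to every edge, and ours will be positive. We put $\w(u,v)=0$ for non-edges, and
\[
\w(u)=\sum_{v\in V}\w(u,v),\qquad W[u,v]=\frac{\w(u,v)}{\w(u)}\ .
\]
The resulting weighted graph is denoted $G^{\w}$.

\noindent{\em The birth-death Moran process.}
Every vertex holds a mutant, of fitness $r>0$, or a resident, of fitness~$1$. One step consists of drawing a vertex $u$ with probability proportional to its fitness, drawing $v$ with probability $W[u,v]$, and giving $v$ the type of $u$. We write $\rho(G^{\w},r,u)$ for the probability that all vertices eventually hold mutants, when initially only $u$ does.

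\noindent{\em Initialization.}
The \emph{temperature} of $u$ is $\T(u)=\sum_v W[v,u]$. The first mutant is placed on $u$ with probability $1/n$ under uniform initialization ($Z=\U$), with probability $\T(u)/n$ under temperature initialization ($Z=\T$), and with probability $(1-\eta)/n+\eta\,\T(u)/n$ under convex initialization ($Z=\eta\in[0,1]$). The corresponding average of $\rho(G^{\w},r,u)$ is denoted $\rho(G^{\w},r,Z)$.

\noindent{\em Strong amplifiers.}
A family $(G_n^{\w_n})_n$, where $G_n$ has $n$ vertices, is a \emph{strong amplifier} for $Z$ if $\rho(G_n^{\w_n},r,Z)\to 1$ for every fixed $r>1$, and $\rho(G_n^{\w_n},r,Z)\to 0$ for every fixed $r<1$. In particular, the weights may not depend on~$r$.

\subsection{Results}

\noindent{\em Positive result.}
We show (Theorem~\ref{thm:main}) that every family of diameter $D=o(n/\log n)$ has positive symmetric weights that make it a strong amplifier for uniform, temperature and convex initialization. An advantageous mutant dies out with probability $O(D\log^2 n/n)$, and a disadvantageous one fixates with probability at most $2/n$.

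\noindent{\em Significance and scope.}
The case $D\leq n^{1-\eps}$ gives Theorem~5 of~\cite{PTCN}, together with the rate $O(n^{-\eps/3})$ obtained there. Our result also reaches thinner graphs, such as grids of width $\log^2 n$. The weights differ from those of~\cite{PTCN}, but they too span many orders of magnitude, and we make no claim about the time to fixation. The negative results of~\cite{PTCN} already have short proofs, and we do not revisit them.

\section{Preliminaries: Formal Notation}\label{sec:prelim}

\noindent{\em Configurations.}
A \emph{configuration} is the set $S\subseteq V$ of mutant vertices, and its total fitness is $\F(S)=r|S|+n-|S|$. The configuration after $t$ steps is $\X_t$. As $G$ is connected and the weights are positive, the process almost surely ends in one of the absorbing configurations $\emptyset$ and $V$. We abbreviate $S\cup\{v\}$ and $S\setminus\{u\}$ to $S+v$ and $S-u$. The \emph{boundary} of $S$ is
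\[
\partial S=\{(u,v)\in E:\ u\in S,\ v\notin S\}\ .
\]
All logarithms are natural.

\noindent{\em Supermartingales.}
We will use the following standard bound.

\begin{lemma}\label{lem:stop}
Let $f\geq 0$ be a function on configurations with $\Exp[f(\X_{t+1})\mid \X_t=S]\leq f(S)$ for all $S$. Let $A\in\{\emptyset,V\}$ satisfy $f(A)>0$. Then the process started from $\X_0$ ends in $A$ with probability at most $f(\X_0)/f(A)$.
\end{lemma}
\begin{proof}
We have $f(A)\,\Prb[\X_t=A]\leq \Exp[f(\X_t)]\leq f(\X_0)$ for every $t$. Let $t\to\infty$.
\end{proof}

\section{Positive Result}\label{sec:positive}

We first define the weights in terms of an integer parameter $1\leq h\leq n$, and then analyze the process on $G^{\w}$. The value of $h$ is chosen at the very end.

\subsection{Weight Assignment on $G$}

\noindent{\bf Hub.}
Let $\Hub$ be any set of $h$ vertices that induces a connected subgraph, for instance the first $h$ vertices found by a breadth-first search. Let $\lambda(v)\leq D$ be the distance in $G$ from $v$ to $\Hub$, and let
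\[
x_v=n^{-3\lambda(v)}\ .
\]
Thus $x_v\leq 1$ everywhere, and $x_v=1$ on the hub.

\noindent{\bf Weights.}
For an edge $(u,v)$ with $u\neq v$, we set
\[
\w(u,v)=c(u,v)\,x_u\,x_v\ ,\qquad\text{where}\qquad
c(u,v)=\begin{cases}2^h&\text{if } u,v\in\Hub,\\ 1&\text{otherwise.}\end{cases}
\]
Let $K=n^2\,2^h$. We choose the self-loop weight $\w(u,u)$ so that $\w(u)=Kx_u$. It is positive, because the other edges at $u$ weigh at most $n\,2^h x_u=Kx_u/n$ in total. Consequently
\begin{equation}\label{eq:W}
W[u,v]=\frac{c(u,v)\,x_v}{K}\quad\text{for adjacent } u\neq v\ ,
\qquad\text{and}\qquad W[u,u]\geq 1-\frac1n\ .
\end{equation}

\subsection{Analysis of the Fixation Probability}

\subsubsection{Outline of the proof}
For a configuration $S$, let $\ell(S)$ be the least value of $\lambda$ on $S\setminus\Hub$, with $\ell(S)=n$ if $S\subseteq\Hub$. Note that $1\leq \ell(S)\leq n$. Our two potentials are
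\[
\phi(S)=\frac1M\sum_{v\notin S}\frac1{x_v}
\qquad\text{and}\qquad
\psi(S)=\ell(S)\cdot r^{-|S\cap\Hub|}\ ,
\]
where $M=\sum_{v\in V}1/x_v\leq n^{3D+1}$, so that $0\leq\phi\leq 1$.

The sum $\phi+\psi$ equals $n+1$ at extinction, but is at most $D+1$ for a single mutant outside the hub. It is therefore enough to show that, for $r>1$, the sum does not increase in expectation. The potential $\phi$ always drifts downwards. While the hub has no mutants, so does $\psi$. At all other times $\psi$ may drift upwards, but $\phi$ compensates: if the hub is mixed, a fast edge makes the drift of $\phi$ large, and if the hub is full of mutants, $\psi$ is exponentially small.

\noindent{\bf Drift.}
For a function $f$ on configurations, we rescale its expected change in one step by a positive factor and write
$\Delta f(S)=K\,\F(S)\cdot\Exp[f(\X_{t+1})-f(S)\mid \X_t=S]$.
The configuration changes only when an offspring crosses a boundary edge, in one direction or the other. Hence \eqref{eq:W} gives
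\begin{equation}\label{eq:drift}
\Delta f(S)=\sum_{(u,v)\in\partial S}c(u,v)\,
\Big[\,r\,x_v\big(f(S+v)-f(S)\big)+x_u\big(f(S-u)-f(S)\big)\Big]\ .
\end{equation}
We call the two terms in the bracket the \emph{gain term} and the \emph{loss term} of $(u,v)$.

\subsubsection{Initialization}

The heavy self-loops make all initialization schemes nearly uniform.

\begin{lemma}\label{lem:init}
For every $r>0$ and $Z\in\{\U,\T,\eta\}$ we have $|\rho(G^{\w},r,Z)-\rho(G^{\w},r,\U)|\leq 1/n$.
\end{lemma}
\begin{proof}
By \eqref{eq:W}, $\T(u)\geq W[u,u]\geq 1-1/n$. So $Z$ gives every vertex probability at least $(1-1/n)/n$. It is therefore a mixture of the uniform distribution, with weight $1-1/n$, and of some other distribution, with weight $1/n$.
\end{proof}

\subsubsection{The drift of the two potentials}

\begin{lemma}\label{lem:linear}
For every $r>0$ and every $S$ we have $\displaystyle\Delta\phi(S)=-\frac{r-1}{M}\sum_{(u,v)\in\partial S}c(u,v)$.
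\end{lemma}
\begin{proof}
In \eqref{eq:drift}, every gain term equals $-r/M$ and every loss term equals $1/M$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $r\geq 1+1/n$, let $S\neq\emptyset$, and let $j=|S\cap\Hub|$.
\begin{enumerate}
\item If $j=0$, then $\Delta\psi(S)\leq 0$.
\item If $j\geq 1$, then $\Delta\psi(S)\leq n^3\,r^{1-j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a mutant never increases $\psi$, so no gain term is positive.

1. Here $c=1$ on all of $\partial S$. Let $a\in S$ be a mutant closest to the hub, so that $\psi(S)=\lambda(a)$. Let $b$ be a neighbor of $a$ with $\lambda(b)=\lambda(a)-1$. Then $b\notin S$ and $x_b=n^3x_a$. Adding $b$ lowers $\psi$ by $1$ if $b\notin\Hub$, and from $1$ to $1/r$ if $b\in\Hub$. In both cases the gain term of $(a,b)$ is at most $-(r-1)x_b$. Removing a mutant other than $a$ leaves $\psi$ unchanged. So at most $n$ loss terms are nonzero, and each of them is at most $n\,x_a$. Therefore
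\[
\Delta\psi(S)\leq -(r-1)\,n^3x_a+n^2x_a\leq 0\ .
\]

2. Consider $(u,v)\in\partial S$ with $u,v\in\Hub$. Then $x_u=x_v=1$, and neither move affects $\ell$. The bracket in \eqref{eq:drift} thus equals
\[
\psi(S)\,\big[\,r\,(r^{-1}-1)+(r-1)\,\big]=0\ .
\]
Every other boundary edge has $c(u,v)=1$, and its loss term is at most $\psi(S-u)\leq n\,r^{1-j}$. There are at most $n^2$ such edges.
\end{proof}

\subsubsection{Fixation from outside the hub}

\begin{lemma}\label{lem:fix}
Let $r>1$ and $q=\min\{r,2\}$, and suppose that
\begin{equation}\label{eq:cond}
n\geq \frac{r}{r-1}\qquad\text{and}\qquad q^h\geq n^{8D}\ .
\end{equation}
Then $\rho(G^{\w},r,u)\geq 1-(D+1)/n$ for every $u\notin\Hub$.
\end{lemma}
\begin{proof}
The first condition gives $r-1\geq r/n\geq 1/n$, so Lemma~\ref{lem:exp} applies. Since $M\leq n^{3D+1}$ and $D\geq1$, the two conditions also give
\begin{equation}\label{eq:margin}
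\frac{r-1}{M}\geq \frac{r}{n^{3D+2}}\geq \frac{r\,n^3}{n^{8D}}\geq r\,n^3q^{-h}\ .
\end{equation}
We claim that $\Delta\phi(S)+\Delta\psi(S)\leq 0$ for all $S$. Both drifts vanish at $\emptyset$ and at $V$. For any other $S$, let $j=|S\cap\Hub|$ and apply Lemmas~\ref{lem:linear} and~\ref{lem:exp}.
\begin{itemize}
\item {\em Resident hub ($j=0$).} Neither drift is positive.
\item {\em Mixed hub ($0<j<h$).} The hub is connected, so $\partial S$ contains an edge with $c=2^h$. By \eqref{eq:margin}, $\Delta\phi(S)\leq -r\,n^3q^{-h}\,2^h\leq -n^3$, whereas $\Delta\psi(S)\leq n^3$.
\item {\em Mutant hub ($j=h$).} The graph is connected, so $\partial S\neq\emptyset$. By \eqref{eq:margin}, $\Delta\phi(S)\leq -r\,n^3q^{-h}\leq -n^3r^{1-h}$, whereas $\Delta\psi(S)\leq n^3r^{1-h}$.
\end{itemize}
This proves the claim. The function $f=\phi+\psi$ has $f(\emptyset)=n+1$ and $f(\{u\})\leq 1+\lambda(u)\leq D+1$. By Lemma~\ref{lem:stop}, the mutants die out with probability at most $(D+1)/(n+1)$, and otherwise they fixate.
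\end{proof}

\subsubsection{Main Positive Result}

It remains to choose a hub that is large enough for \eqref{eq:cond} and yet holds a vanishing fraction of the vertices.

\begin{theorem}\label{thm:main}
Let $(G_n)_n$ be connected undirected graphs with self-loops, where $G_n$ has $n$ vertices and diameter $D_n=o(n/\log n)$. There are positive symmetric weight functions $\w_n$, independent of $r$, such that $(G_n^{\w_n})_n$ is a strong amplifier for each $Z\in\{\U,\T,\eta\}$, $\eta\in[0,1]$. Moreover,
\[
\rho(G_n^{\w_n},r,Z)=1-O\!\left(\frac{D_n\log^2 n}{n}\right)\ \text{ for fixed } r>1,
\qquad
\rho(G_n^{\w_n},r,Z)\leq\frac2n\ \text{ for } r\leq 1\ .
\]
In particular, if $D_n\leq n^{1-\eps}$ for a fixed $\eps>0$ and all large $n$, then for fixed $r>1$ the fixation probability is $1-O(n^{-\eps}\log^2 n)$.
\end{theorem}
\begin{proof}
We apply the weight assignment to $G_n$ with
\[
h=\min\big\{n,\ \lceil\omega_n D_n\log n\rceil\big\}\ ,\qquad\text{where}\qquad
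\omega_n=\min\Big\{\log n,\ \sqrt{n/(D_n\log n)}\Big\}\to\infty\ .
\]
Then $h\leq D_n\log^2 n+1$, and also $h\leq\sqrt{nD_n\log n}+1=o(n)$. In particular, $h\geq \omega_nD_n\log n$ for large~$n$.

\emph{Advantageous mutants.} Fix $r>1$ and let $q=\min\{r,2\}$. For large $n$ we have $q^h\geq n^{D_n\omega_n\log q}\geq n^{8D_n}$, so \eqref{eq:cond} holds. A uniformly placed mutant lands in the hub with probability $h/n$. Lemmas~\ref{lem:fix} and~\ref{lem:init} now give
\[
1-\rho(G_n^{\w_n},r,Z)\leq \frac hn+\frac{D_n+1}{n}+\frac1n\ ,
\]
which is both $o(1)$ and $O(D_n\log^2 n/n)$.

\emph{Disadvantageous or neutral mutants.} Let $r\leq 1$. By Lemma~\ref{lem:linear}, the nonnegative function $1-\phi$ has nonpositive drift, and it equals $1$ at $V$. Lemma~\ref{lem:stop} gives $\rho(G_n^{\w_n},r,u)\leq 1-\phi(\{u\})=1/(Mx_u)$. These bounds sum to $1$ over all $u$, so $\rho(G_n^{\w_n},r,\U)\leq 1/n$. Lemma~\ref{lem:init} completes the proof.
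\end{proof}

\begin{remark}
{\em Cost of the construction.}
The weights are computed by breadth-first searches and $O(|E|)$ arithmetic operations. If zero weights are allowed, as they are in~\cite{PTCN}, one can first discard everything except the self-loops and a breadth-first spanning tree. This at most doubles the diameter and leaves only $O(n)$ weights to compute.
\end{remark}

\end{document}
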